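\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Gg}{G^{\mathrm{g}}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frob}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\cond}{c}
\DeclareMathOperator{\sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
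\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The inverse theorem for Gowers norms of trace functions]{A short proof
  of the inverse theorem for Gowers norms of trace functions over $\Fp$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the inverse theorem of Fouvry, Kowalski and Michel
  for Gowers norms of trace functions modulo a prime. Their study of the wild
  ramification of translation-invariant sheaves is replaced by the solution of
  a first-order recurrence on $\Fp$. The constant in the theorem is also
  improved.
\end{abstract}

\maketitle

\section{Introduction}

A bounded function on $\Fp$ can have a large \emph{Gowers norm} without
correlating with any polynomial phase. Fouvry, Kowalski and Michel~\cite{fkm}
showed that this does not happen for \emph{trace functions} of $\ell$-adic
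sheaves of bounded conductor: once a few polynomial phases are removed, such a
function is as uniform as a random one. The purpose of this note is to give a
simpler proof of their theorem, in which the only deep facts are those already
needed for the first Gowers norm.

The argument also gives better constants. We begin with three examples
from~\cite[Th.~1.1]{fkm}, which can be stated without sheaves. Throughout, we
write $U_d(\varphi)=\|\varphi\|_{U_d}^{2^d}$; the definition is in
Section~\ref{sec-prelims}.

\begin{theorem}\label{th-explicit}
  Let $p$ be an odd prime and let $f\in\Fp[X]$ be squarefree of degree
  $n\geq 1$. Define functions on $\Fp$ by
  $$
  \varphi_1(x)=\Bigl(\frac{f(x)}{p}\Bigr),\qquad
  \varphi_2(x)=e\Bigl(\frac{\bar{x}}{p}\Bigr),\qquad
  \varphi_3(x)=\frac{1}{\sqrt{p}}\sum_{y\in\Fp^{\times}}
  e\Bigl(\frac{xy+\bar{y}}{p}\Bigr),
  $$
  with $\varphi_2(0)=0$. For every $d\geq 1$, they satisfy
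  $$
  U_d(\varphi_1)\leq \frac{5^d(n+1)^2}{p},\qquad
  U_d(\varphi_2)\leq \frac{4\cdot 5^d}{p},\qquad
  U_d(\varphi_3/2)\leq \frac{7\cdot 5^d}{p}.
  $$
\end{theorem}

\begin{remark}
  For fixed $n$, these bounds are non-trivial for $d$ up to a constant multiple
  of $\log p$. Those of~\cite{fkm} have the shape $C^{(d+1)2^d}p^{-1}$, and are
  non-trivial only when $d=O(\log\log p)$.
\end{remark}

We turn to the general statement. Let $k$ be a finite field of characteristic
$p$, let $\ell\neq p$ be a prime, and identify $\bar{\Qq}_{\ell}$ with $\Cc$ by
a fixed isomorphism. In this note, a \emph{sheaf over $k$} means a
middle-extension $\bar{\Qq}_{\ell}$-sheaf $\sF$ on $\Aa^1/k$ which is pointwise
pure of weight $0$ on a dense open set. We denote its trace function by
$t_{\sF}\colon k\to\Cc$, its set of singularities by
$\sing(\sF)\subset\Pp^1(\bar{k})$, and its conductor, as defined in~\cite{fkm},
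by
$$
\cond(\sF)=\rank(\sF)+\sum_{x\in\sing(\sF)}\max(1,\swan_x(\sF)).
$$

\begin{theorem}[Structure theorem]\label{th-inverse}
  Let $d\geq 1$, and let $\sF$ be a sheaf over $\Fp$ of rank $r$ and conductor
  $c$. Then $t_{\sF}=t_1+t_2$, where $t_1$ and $t_2$ are trace functions of
  sheaves over $\Fp$ with the following properties.
  \par
  \emph{(1)} The function $t_1$ satisfies
  \begin{equation}\label{eq-main}
    U_d(t_1)\leq 4\cdot 5^d\,c^2\,r^{2^d}p^{-1}\leq (5c)^{(d+1)2^d}p^{-1}.
  \end{equation}
  \par
  \emph{(2)} For some integer $0\leq j\leq r$, some polynomials
  $P_i\in\Fp[X]$ of degree at most $d-1$, and some complex numbers $\beta_i$
  with $\sum_i|\beta_i|\leq r$, we have
  $$
  t_2(x)=\sum_{i=1}^{j}\beta_i\,e\Bigl(\frac{P_i(x)}{p}\Bigr)
  \qquad\text{for all }x\in\Fp.
  $$
\end{theorem}

This contains~\cite[Th.~1.3]{fkm}, where the bound is the last expression
in~(\ref{eq-main}), and where it is assumed that $p>d$ and that $\sF$ is
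arithmetically semisimple. We also recover the bounds of~\cite[Cor.~1.4
and~1.6]{fkm}, with the same improvement.

\begin{corollary}[Irreducible sheaves]\label{cor-irred}
  Suppose in addition that $\sF$ is geometrically irreducible. Then
  $U_d(t_{\sF})\leq 4\cdot 5^dc^2r^{2^d}p^{-1}$, unless
  $t_{\sF}(x)=\alpha e(P(x)/p)$ on $\Fp$ for some $\alpha$ of modulus $1$ and
  some $P\in\Fp[X]$ of degree at most $d-1$.
\end{corollary}

\begin{corollary}[Tame sheaves]\label{cor-tame}
  Let $\sF$ be a tamely ramified sheaf of rank $r$ and conductor $c$ over any
  finite field $k$, with no geometrically trivial component. Then
  $U_d(t_{\sF})\leq 4\cdot 5^dc^2r^{2^d}|k|^{-1}$ for all $d\geq 1$.
\end{corollary}

We take from~\cite{fkm} the plan of the proof, which is an induction on $d$
through the sheaves $[+h]^*\sF\otimes\sF^{\vee}$, starting from the Riemann
Hypothesis. The induction is obstructed when a translate of $\sF$ is
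geometrically isomorphic to a twist of $\sF$ by an Artin--Schreier sheaf. The
main work in~\cite{fkm} is to show that the geometric components of $\sF$ are
then Artin--Schreier sheaves, unless $\cond(\sF)\geq p$. This is done
in~\cite[Lemma~5.4]{fkm} by means of Katz's break-lowering lemma (or the
$\ell$-adic Fourier transform), descent to the quotient of $\Aa^1$ by a group of
translations, and the behaviour of Swan conductors under direct image. We know
of no other proof of the theorem, and the same lemma is invoked where this
obstruction reappears in~\cite[\S 5]{sliding} and in~\cite[Lemma~3.9]{kowalski}.

Our observation is that these sheaves need not be classified. Their trace
functions satisfy a recurrence
$$
t(x+h)=\alpha\,e(P(x)/p)\,t(x),
$$
so they are constant multiples of polynomial phases, and the Riemann Hypothesis
bounds the constant. The recurrence requires only arithmetic irreducibility and
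holds at singular points too. There is therefore no need to separate induced
from isotypic sheaves, or lisse from singular ones. Finally, we measure
ramification by the largest break instead of the Swan conductor, which makes
tensor products immediate to control and accounts for the better constant.

Lemma~\ref{lm-schur} below and the properties of breaks that we use are
standard. The idea of iterating the recurrence also has a precursor: for $P=0$,
it is begun in an unfinished passage, commented out, in the arXiv source file
of~\cite{sliding}. The text of that paper appeals to~\cite[Lemma~5.4]{fkm}
instead.

\subsection*{Notation}

We put $e(z)=e^{2i\pi z}$, and $\bar{x}$ is the inverse of $x\in\Fp^{\times}$.
All constant polynomials are given degree $0$. We denote by $G$ the absolute
Galois group of $k(X)$ and by $\Gg$ that of $\bar{k}(X)$. Thus $\Gg$ is normal
in $G$ and contains every inertia group $I_x$, and $G/\Gg=\Gal(\bar{k}/k)$ is
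abelian. The words ``arithmetic'' and ``geometric'' refer to $G$ and $\Gg$
respectively.

\section{Preliminaries}\label{sec-prelims}

We first recall the Gowers norms (see~\cite[\S 11.1]{tv}).

\begin{definition}[Gowers norms]
  For $\varphi\colon k\to\Cc$ and $d\geq 1$, put
  $$
  U_d(\varphi)=\|\varphi\|_{U_d}^{2^d}=\frac{1}{|k|^{d+1}}
  \sum_{x\in k}\ \sum_{\mathbf{h}\in k^d}\ \prod_{\omega\in\{0,1\}^d}
  \mathcal{C}^{\omega_1+\cdots+\omega_d}\varphi(x+\omega\cdot\mathbf{h}),
  $$
  where $\mathcal{C}$ is complex conjugation.
\end{definition}

The map $\|\cdot\|_{U_d}$ is a seminorm, bounded by the supremum norm. With
$\xi_h\varphi(x)=\varphi(x+h)\overline{\varphi(x)}$, we have
\begin{equation}\label{eq-rec}
  U_1(\varphi)=\Bigl|\frac{1}{|k|}\sum_{x\in k}\varphi(x)\Bigr|^2,\qquad
  U_d(\varphi)=\frac{1}{|k|}\sum_{h\in k}U_{d-1}(\xi_h\varphi)\quad (d\geq 2).
\end{equation}
If $\varphi$ and $\varphi'$ are bounded by $1$ and differ at no more than $n$
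points, then
\begin{equation}\label{eq-perturb}
  |U_d(\varphi)-U_d(\varphi')|\leq 2^{d+1}n\,|k|^{-1},
\end{equation}
because each of the $2^d$ points $x+\omega\cdot\mathbf{h}$ is uniformly
distributed in $k$, and the two products differ by at most $2$.

Next, we identify a sheaf $\sF$ with its generic fibre, which is a
representation of $G$. Its stalk at $x$ is $\sF^{I_x}$, so that
$$
t_{\sF}(x)=\Tr(\frob_x\mid\sF^{I_x})\qquad\text{for all }x\in k,
$$
where $\frob_x$ is a geometric Frobenius at $x$. Subobjects, quotients, duals
and tensor products are always formed as representations, and then viewed as
middle extensions. They are again sheaves in our sense, as is the translate
$[+h]^*\sF$ for $h\in k$, whose trace function is $t_{\sF}(x+h)$. For
$P\in\Fp[X]$, we write $\sL_P$ for the Artin--Schreier sheaf over $\Fp$ with
trace function $e(P(x)/p)$. It has rank $1$ and is lisse on $\Aa^1$, so that
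$t_{\sF\otimes\sL_P}(x)=t_{\sF}(x)e(P(x)/p)$ for all $x\in\Fp$. Its dual is
$\sL_{-P}$, and its Swan conductor at $\infty$ is at most $\deg P$.

We use three results of Deligne~\cite{weilii}. Let $\sF$ be a sheaf over $k$,
and $U=\Aa^1-\sing(\sF)$.
\begin{enumerate}
\item[(D1)] The eigenvalues of Frobenius on the stalk of $\sF$ at any closed
  point have modulus at most $1$ \cite[1.8.1]{weilii}. Applying this to the dual
  $\sF^{\vee}$ as well, they have modulus $1$ at all closed points of $U$.
\item[(D2)] The representation $\sF$ is geometrically semisimple
  \cite[3.4.1~(iii)]{weilii}.
\item[(D3)] The eigenvalues of Frobenius on $H^1_c(U_{\bar{k}},\sF)$ have
  modulus at most $|k|^{1/2}$ \cite[3.3.4, 3.3.10]{weilii}.
\end{enumerate}
By (D1), we have $|t_{\sF}|\leq\rank(\sF)$, and the sheaf
$\xi_h\sF=[+h]^*\sF\otimes\sF^{\vee}$ satisfies
\begin{equation}\label{eq-xi}
  t_{\xi_h\sF}(x)=\xi_ht_{\sF}(x)\qquad\text{if }x,\ x+h\notin\sing(\sF).
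\end{equation}
By (D2), an exact sequence of sheaves splits over $\Gg$, and so remains exact on
taking $I_x$-invariants. Hence, at every point of $k$,
\begin{equation}\label{eq-additive}
  t_{\sF}=t_{\sG}+t_{\sF/\sG}\qquad\text{for }\sG\subset\sF.
\end{equation}

At each $x\in\Pp^1(\bar{k})$, a sheaf $\sF$ has $\rank(\sF)$ non-negative
breaks, counted with multiplicity, whose sum is $\swan_x(\sF)$
(see~\cite[Ch.~1]{katz}). The largest of them, $\lambda_x(\sF)$, is the least
$\lambda\geq 0$ such that the upper-numbering ramification groups $I_x^{u}$ act
trivially for all $u>\lambda$. We put
$$
m(\sF)=\sum_{x\in\sing(\sF)}(1+\lambda_x(\sF)),\qquad\text{so that}\qquad
|\sing(\sF)|\leq m(\sF)\leq 2\cond(\sF).
$$
This quantity is invariant under translation. A group acting trivially on two
representations acts trivially on their subquotients, their duals and their
tensor product. Thus $m$ does not increase on passing to a subquotient, and
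\begin{equation}\label{eq-m}
  m(\xi_h\sF)\leq 2m(\sF),\qquad m(\sF\otimes\sL_P)\leq m(\sF)+1+\deg P.
\end{equation}
In these terms, the Riemann Hypothesis takes the following form.

\begin{theorem}[Deligne]\label{th-rh}
  If a sheaf $\sF$ over $k$ has no non-zero $\Gg$-invariant vector, then
  $$
  \Bigl|\sum_{x\in k}t_{\sF}(x)\Bigr|\leq\rank(\sF)\,m(\sF)\,|k|^{1/2}.
  $$
\end{theorem}

\begin{proof}
  Let $r=\rank(\sF)$, and let $U$ be as above. On both $\Aa^1_{\bar{k}}$ and
  $U_{\bar{k}}$, the group $H^0_c$ vanishes because $\sF$ has no punctual
  sections, and $H^2_c$ vanishes because, by (D2), $\sF$ has no
  $\Gg$-coinvariants. By the trace formula, the sum is therefore minus the trace
  of Frobenius on $H^1_c(\Aa^1_{\bar{k}},\sF)$, which is a quotient of
  $H^1_c(U_{\bar{k}},\sF)$. The Euler--Poincar\'e formula~\cite[2.3.1]{katz}
  gives
  $$
  \dim H^1_c(U_{\bar{k}},\sF)=r\bigl(|(\Pp^1-U)(\bar{k})|-2\bigr)
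  +\sum_{x\in\sing(\sF)}\swan_x(\sF)\leq r\,m(\sF),
  $$
  and we conclude by (D3).
\end{proof}

\section{A refined structural result}\label{sec-refined}

We call a sheaf $\sF$ over $\Fp$ \emph{$d$-free} if $\Hom_{\Gg}(\sL_P,\sF)=0$
for every $P\in\Fp[X]$ of degree at most $d-1$. By (D2), subquotients of a
$d$-free sheaf are $d$-free. The statement that we prove by induction is the
following sharper form of~\cite[Th.~4.1]{fkm}.

\begin{theorem}[Uniformity of $d$-free sheaves]\label{th-precise}
  Let $d\geq 1$, let $\sF$ be a $d$-free sheaf over $\Fp$ of rank $r$, and let
  $m\geq\max(2,m(\sF))$ be a real number. Then
  $$
  U_d(t_{\sF})\leq 5^d\,m^2\,r^{2^d}p^{-1}.
  $$
\end{theorem}

We first derive from it the results over $\Fp$ stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{th-inverse} and Corollary~\ref{cor-irred}]
  We may assume $\sF\neq 0$. Let $\sL_{P_1},\dots,\sL_{P_j}$ represent the
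  distinct geometric isomorphism classes of sheaves $\sL_P$, with
  $\deg P\leq d-1$, which occur geometrically in $\sF$. Each space
  $M_i=\Hom_{\Gg}(\sL_{P_i},\sF)$ is a non-zero representation of $G/\Gg$.
  Evaluation embeds
  $$
  \sF_2=\bigoplus_{i=1}^{j}M_i\otimes\sL_{P_i}
  $$
  $G$-equivariantly in $\sF$, as the sum of the corresponding geometric isotypic
  components. In particular, $j\leq\sum_i\dim M_i\leq r$. The function
  $t_2=t_{\sF_2}$ has the form~(2), where $\beta_i$ is the trace of Frobenius on
  $M_i$, and $|\beta_i|\leq\dim M_i$ by (D1) for $M_i\otimes\sL_{P_i}$.

  The quotient $\sF_1=\sF/\sF_2$ is $d$-free by (D2), and its trace function is
  $t_1=t_{\sF}-t_2$ by~(\ref{eq-additive}). Theorem~\ref{th-precise} with $m=2c$
  gives the first inequality in~(\ref{eq-main}). The second holds because
  $4\cdot 5^dc^2r^{2^d}\leq 5^{d+1}c^{2+2^d}$, and both exponents are at most
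  $(d+1)2^d$.

  If $\sF$ is geometrically irreducible, then either $\sF=\sF_1$, or
  $\sF=M_1\otimes\sL_{P_1}$ with $\dim M_1=1$, in which case $|\beta_1|=1$ by
  purity. This is the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-explicit}]
  The function $\varphi_1$ is the trace function of a tame Kummer sheaf of rank
  $1$, singular at the $n$ zeros of $f$ and possibly at $\infty$. The function
  $\varphi_2$ comes from an Artin--Schreier sheaf of rank $1$, singular only at
  $0$, with break $1$. The function $-\varphi_3$ comes from the Kloosterman
  sheaf of rank $2$, which is singular only at $0$, where it is tame, and at
  $\infty$, where its breaks are $1/2$ (see~\cite[Th.~4.1.1]{katz}). All three
  are geometrically irreducible and have a singularity in $\Aa^1$, so they are
  $d$-free for all $d$. We apply Theorem~\ref{th-precise} with $m=n+1$, $2$ and
  $5/2$ respectively.
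\end{proof}

\section{Proof of the inverse theorem}\label{sec-proof}

We need two lemmas, the first of which is a form of Schur's lemma.

\begin{lemma}\label{lm-schur}
  Let $\sF$ and $\sG$ be arithmetically irreducible sheaves over $k$ with
  $\Hom_{\Gg}(\sF,\sG)\neq 0$. Then they are geometrically isomorphic, and there
  is $\alpha\in\Cc^{\times}$ such that $t_{\sG}(x)=\alpha\,t_{\sF}(x)$ for all
  $x\in k$.
\end{lemma}

\begin{proof}
  The abelian group $G/\Gg$ acts by conjugation on the finite-dimensional space
  $\Hom_{\Gg}(\sF,\sG)$, so it has a common eigenvector $u\neq 0$, with
  character $\chi$, say. Then $u$ is a non-zero $G$-morphism
  $\sF\otimes\chi\to\sG$ between irreducible representations, hence an
  isomorphism. The character $\chi$ is trivial on $\Gg$, and so on each $I_x$.
  It takes the same value $\alpha$ at all the $\frob_x$ with $x\in k$, since
  these have the same image in $G/\Gg$. It remains to take the trace of
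  $\frob_x$ on $I_x$-invariants.
\end{proof}

The second lemma describes the trace function when the induction hypothesis
cannot be applied.

\begin{lemma}\label{lm-phase}
  Let $2\leq d<p$, and let $\sF$ be an arithmetically irreducible sheaf over
  $\Fp$. Suppose that $\xi_h\sF$ is not $(d-1)$-free for some
  $h\in\Fp^{\times}$. Then there are $a\in\Cc$ and $Q\in\Fp[X]$, of degree at
  most $d-1$, such that $t_{\sF}(x)=a\,e(Q(x)/p)$ for all $x\in\Fp$.
\end{lemma}

\begin{proof}
  For some $P\in\Fp[X]$ of degree at most $d-2$, we have
  $$
  \Hom_{\Gg}(\sF\otimes\sL_P,[+h]^*\sF)=\Hom_{\Gg}(\sL_P,\xi_h\sF)\neq 0.
  $$
  Since $\sF\otimes\sL_P$ and $[+h]^*\sF$ are arithmetically irreducible,
  Lemma~\ref{lm-schur} gives
  $$
  t_{\sF}(x+h)=\alpha\,e(P(x)/p)\,t_{\sF}(x)\qquad\text{for all }x\in\Fp.
  $$
  For $1\leq i<p$, the polynomial $(X+h)^i-X^i$ has leading term $ihX^{i-1}$. We
  can therefore write $P(X)=R(X+h)-R(X)$ with $R\in\Fp[X]$ of degree at most
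  $d-1$. The function $g(x)=t_{\sF}(x)e(-R(x)/p)$ then satisfies
  $g(x+h)=\alpha g(x)$.

  If $g$ is identically zero, we take $a=0$. Otherwise $\alpha^p=1$, so that
  $\alpha=e(bh/p)$ for some $b\in\Fp$. Since $h$ generates $\Fp$, it follows
  that $g(x)=g(0)e(bx/p)$ for all $x$, and we take $a=g(0)$ and $Q=R+bX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-precise}]
  We may assume $r\geq 1$. The normalized trace function $\varphi=t_{\sF}/r$ is
  bounded by $1$, and we must show that
  \begin{equation}\label{eq-goal}
    U_d(\varphi)\leq 5^dm^2p^{-1}.
  \end{equation}
  We argue by induction on $d$, for all $\sF$ and $m$ at once. The case $d=1$
  follows from~(\ref{eq-rec}) and Theorem~\ref{th-rh}.

  Let $d\geq 2$. We may assume $d<p$, since otherwise the right-hand side
  of~(\ref{eq-goal}) exceeds $1$. By~(\ref{eq-additive}), $\varphi$ is a convex
  combination of the normalized trace functions of the Jordan--H\"older factors
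  $\sF_i$ of $\sF$. These are $d$-free and satisfy $m(\sF_i)\leq m$. By the
  triangle inequality for $\|\cdot\|_{U_d}$, we may thus assume that $\sF$ is
  arithmetically irreducible.

  \smallskip
  \emph{Case 1: $\xi_h\sF$ fails to be $(d-1)$-free for some $h\neq 0$.} By
  Lemma~\ref{lm-phase}, we have $\varphi(x)=a\,e(Q(x)/p)$ with $\deg Q\leq d-1$
  and $|a|\leq 1$. Since $\sF$ is $d$-free, $\sF\otimes\sL_{-Q}$ has no non-zero
  $\Gg$-invariant vector. Theorem~\ref{th-rh} and~(\ref{eq-m}) give
  $$
  |a|=\frac{1}{rp}\Bigl|\sum_{x\in\Fp}t_{\sF}(x)e(-Q(x)/p)\Bigr|
  \leq\frac{m+d}{\sqrt{p}}\leq\frac{2^dm}{\sqrt{p}}.
  $$
  Hence $U_d(\varphi)\leq|a|^{2^d}\leq|a|^2\leq 4^dm^2p^{-1}$.

  \smallskip
  \emph{Case 2: $\xi_h\sF$ is $(d-1)$-free for every $h\neq 0$.} For such $h$,
  the induction hypothesis applies to $\xi_h\sF$ with $2m$ in place of $m$,
  by~(\ref{eq-m}). This sheaf has rank $r^2$, so by~(\ref{eq-xi}) its normalized
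  trace function differs from $\xi_h\varphi$ at no more than $2m$ points.
  Using~(\ref{eq-perturb}), we get
  $$
  U_{d-1}(\xi_h\varphi)\leq\bigl(5^{d-1}(2m)^2+2^{d}\cdot 2m\bigr)p^{-1}
  \leq(4\cdot 5^{d-1}+2^d)\,m^2p^{-1}.
  $$
  The term $h=0$ contributes at most $p^{-1}\leq m^2p^{-1}$ to the average
  in~(\ref{eq-rec}). Therefore
  $$
  U_d(\varphi)\leq(4\cdot 5^{d-1}+2^d+1)\,m^2p^{-1}\leq 5^dm^2p^{-1},
  $$
  because $2^d+1\leq 5^{d-1}$ for $d\geq 2$.
\end{proof}

The proof of Theorem~\ref{th-inverse} is now complete. The tame case, over an
arbitrary finite field, needs only the computation of Case~2.

\begin{proof}[Proof of Corollary~\ref{cor-tame}]
  It suffices to prove~(\ref{eq-goal}), with $|k|$ in place of $p$, for non-zero
  tame sheaves without $\Gg$-invariants, and then to take $m=2c$. Tameness is
  preserved by subquotients and by $\xi_h$. The case $d=1$ and the reduction to
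  arithmetically irreducible $\sF$ are as before.

  A tame sheaf which is lisse on $\Aa^1$ is geometrically trivial, so $\sF$ has
  a singularity $s\in\bar{k}$. If $\xi_h\sF$ has a non-zero $\Gg$-invariant
  vector, then $[+h]^*\sF$ and $\sF$ are geometrically isomorphic by
  Lemma~\ref{lm-schur}, so that $s+h\in\sing(\sF)$. There are thus at most $m$
  such $h\in k$, and they contribute at most $m|k|^{-1}\leq m^2|k|^{-1}$
  to~(\ref{eq-rec}). The induction hypothesis applies to all other $h$, and we
  conclude as in Case~2.
\end{proof}

\begin{thebibliography}{9}

\bibitem{weilii}
P. Deligne, \textit{La conjecture de Weil, II}, Publ. Math. IH\'ES 52 (1980),
137--252.

\bibitem{fkm}
\'E. Fouvry, E. Kowalski and Ph. Michel, \textit{An inverse theorem for Gowers
  norms of trace functions over $\Fp$}, Math. Proc. Cambridge Philos. Soc. 155
(2013), 277--295. Numbered references are to arXiv:1211.3282.

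\bibitem{sliding}
\'E. Fouvry, E. Kowalski and Ph. Michel, \textit{The sliding-sum method for
  short exponential sums}, preprint (2013), arXiv:1307.0135.

\bibitem{katz}
N. M. Katz, \textit{Gauss sums, Kloosterman sums, and monodromy groups}, Annals
of Math. Studies 116, Princeton Univ. Press, 1988.

\bibitem{kowalski}
E. Kowalski, \textit{Unmotivated ergodic averages}, preprint (2023),
arXiv:2309.13576.

\bibitem{tv}
T. Tao and V. Vu, \textit{Additive combinatorics}, Cambridge Studies in Advanced
Math. 105, Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
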